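\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zhat}{\hat{\mathbb{Z}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\val}{\operatorname{val}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
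\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{optimal class invariants among modular units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a modular unit of arbitrary level which yields class invariants for infinitely many discriminants has reduction factor at most $72$, the value attained by Weber's function. This answers a question of Br\"oker and Stevenhagen in the case of modular units. We also find the extremal functions, the optimal factor for discriminants congruent to $5$ modulo $8$, and, for discriminants prime to the level, the optimal factor in terms of the least split prime.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $\tau$ be a CM point of discriminant $D$ in the upper half plane $\cH$. The value $j(\tau)$ generates the ring class field $H_\tau$ over $\QQ(\tau)$. Its minimal polynomial is the main ingredient in the construction of elliptic curves with a given number of points over a finite field. The coefficients of this polynomial are very large, so in practice $j$ is replaced by a modular function $f$ of higher level for which $f(\tau)\in H_\tau$. One then calls $f$ a \emph{class invariant} at $\tau$.

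The saving is measured by the \emph{reduction factor}
\[
r(f):=\frac{\deg j}{\deg f},
\]
where the degrees are taken on any modular curve on which both functions are defined. The logarithmic height of $f(\tau)$ is asymptotically that of $j(\tau)$ divided by $r(f)$, see \cite{EM02}. Weber's function $\mathfrak f_2(\tau)=\sqrt2\,\eta(2\tau)/\eta(\tau)$ has $r(\mathfrak f_2)=72$, and it yields class invariants whenever $D\equiv1\bmod 8$ and $3\nmid D$ (see \cite{Weber}, \cite{YZ}, \cite{Gee}).

Br\"oker and Stevenhagen \cite{BS} observed that Abramovich's gonality bound \cite{Abr} limits $r(f)$. With the estimate of Kim and Sarnak \cite{KS} their argument gives $r(f)\le 32768/325<100.83$, and Selberg's eigenvalue conjecture would give $r(f)\le96$. They asked whether $96$ is attained, and noted that they knew nothing better than $72$. This leaves the following problem.

\begin{problem}[after Br\"oker and Stevenhagen]\label{prob: BS}
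Is there a class invariant with a larger reduction factor than Weber's function?
\end{problem}

The same problem arises for the discriminants to which Weber's function does not apply. The most important of these are the $D\equiv5\bmod8$, which are needed to construct curves of odd prime order over fields of odd characteristic.

Most of the search has taken place among \emph{modular units}, the modular functions without zeros or poles in $\cH$. These include all quotients of eta functions, of theta constants and of Siegel functions. We settle the problem for this class, with no restriction on the level.

\subsection{Main Results}

Let $\cF_N$ be the field of modular functions of level $N$ with Fourier coefficients in $\QQ(\zeta_N)$. We say that a prime $\ell$ is \emph{split} or \emph{inert} for $D$ if the Kronecker symbol $\left(\frac D\ell\right)$ is $1$ or $-1$, respectively.

\begin{thm}[Theorem \ref{thm: main}]\label{thm: intro main}
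Let $f\in\cF_N$ be a non-constant modular unit. For all but finitely many discriminants $D$, if $f$ is a class invariant at a CM point of discriminant $D$, then the following assertions hold.
\begin{enumerate}
\item We have $r(f)\le72$.
\item If $D\equiv5\bmod8$, then $r(f)\le36$.
\item If $\gcd(D,N)=1$ and the least split prime $p$ is odd, then $r(f)\le 24p/(p-1)$.
\end{enumerate}
Each of these bounds is attained, for infinitely many $D$, by a single function.
\end{thm}

Functions attaining the bounds are listed in Table \ref{tab: optimal}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Least split prime} & \textbf{Optimal factor} & \textbf{An optimal modular unit}\\
\hline
$2$ (and $3\nmid D$) & $72$ & Weber's function\\
\hline
$3$ & $36$ & $\eta(27\tau)/\eta(3\tau)$\\
\hline
$p\ge5$ & $24p/(p-1)$ & $\eta(p^2\tau)/\eta(\tau)$\\
\hline
\end{tabular}
\caption{Optimal reduction factors for discriminants prime to the level}\label{tab: optimal}
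\end{center}
\end{table}

The proof goes through eta quotients, a term which we use in the following wide sense.

\begin{defn}
An \emph{eta quotient} is a function $c\prod_i\eta(a_i\tau+b_i)^{e_i}$, where the product is finite, $c\ne0$, $a_i\in\QQ_{>0}$, $b_i\in\QQ$, $e_i\in\ZZ$ and $\sum_ie_i=0$.
\end{defn}

\begin{thm}[Corollary \ref{cor: class invariants are eta quotients}]\label{thm: intro structure}
A modular unit which is a class invariant for infinitely many discriminants is an eta quotient.
\end{thm}

For eta quotients the bound $72$ holds without any hypothesis on singular values, and it is isolated.

\begin{thm}[Theorem \ref{thm: eta}]\label{thm: intro eta}
Let $f$ be a non-constant eta quotient with $r(f)>64$. Then $r(f)=72$, and $f(\tau)=c\cdot g(M\tau)$ for a constant $c$ and a matrix $M\in GL_2^+(\QQ)$, where
\[
g(\tau)=\frac{\eta(2\tau)}{\eta(\tau)}\qquad\text{or}\qquad g(\tau)=\frac{\eta(\tau)\eta(6\tau)}{\eta(2\tau)\eta(3\tau)}.
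\]
\end{thm}

The method is to regard the divisor of an eta quotient as a signed measure on the boundary of a product of Bruhat--Tits trees. The degree becomes a total variation. We bound it from below on a single tree, for measures with coefficients in an arbitrary discrete subgroup of a normed space. Because the coefficients are arbitrary, the primes can be removed one at a time.

\begin{rem}
We do not solve Problem \ref{prob: BS} for functions with zeros or poles in $\cH$. Our argument gives no information about them.
\end{rem}

\subsection{Recovering known results}

The description of divisors by measures gives the reduction factors of the simple and double eta quotients of \cite{EM02}, \cite{EM14} and \cite{ESch}, see Example \ref{exa: norms}. It also gives the case of odd level in Mersmann's classification of the holomorphic eta quotients of weight $1/2$, see Corollary \ref{cor: Mersmann}.

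\subsection{Related Literature}

Gee \cite{Gee} made Shimura's reciprocity law into a systematic test for class invariants. Enge and Schertz \cite{ESch} and Enge and Morain \cite{EM02}, \cite{EM14} determined when simple and double eta quotients are class invariants, and compared their reduction factors. These works treat explicit families, and the functions in Table \ref{tab: optimal} belong to them up to rescaling $\tau$. What is new here is the upper bound over all modular units. Class invariants which are not units are used by Enge and Sutherland \cite{ESut}.

Two ideas in our proof have precedents. The use of bounded denominators and Gauss's lemma to show that exponents are integers is due to Kubert and Lang \cite[Chapter 4]{KL}, and Rouse and Webb \cite{RW} proved a version of Theorem \ref{thm: structure} for $\Gamma_0(N)$ and rational coefficients. For products of the functions $\eta(d\tau)$, the matrix of orders at the cusps is a tensor product over the primes. This is the basis of the work of Mersmann \cite{Mer} and Bhattacharya \cite{Bha} on holomorphic eta quotients, and our product of trees extends it to all translates $\eta(a\tau+b)$.

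\subsection{Organization}

Section \ref{sec: setup} fixes notation and recalls Shimura reciprocity. In Section \ref{sec: measures} we attach a measure to a modular unit. Section \ref{sec: integrality} contains the proof of Theorem \ref{thm: intro structure}. The lower bounds for the total variation are in Section \ref{sec: bounds}, where we prove Theorem \ref{thm: intro eta}. In Section \ref{sec: class invariants} we take the splitting of primes into account and prove Theorem \ref{thm: intro main}. Section \ref{sec: applications} gives three applications.

\section{Setup and Notation}\label{sec: setup}

\subsection{Modular Functions}

Write $q=e^{2\pi i\tau}$ and $\cF=\bigcup_N\cF_N$. We use the following facts from \cite[Chapter 6]{Shi}. The group $GL_2(\Zhat)$ acts on $\cF$ on the right, and it acts on $\cF_N$ through $GL_2(\ZZ/N\ZZ)$. A matrix $\gamma\in SL_2(\ZZ)$ acts by $f^\gamma=f\circ\gamma$. The matrix $\diag(1,u)$ acts on the Fourier coefficients by $\zeta\mapsto\zeta^u$. By \emph{scalars} we mean the scalar matrices in $GL_2(\Zhat)$.

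A modular unit will always be an element of $\cF$. We take the constant $c$ of an eta quotient to be cyclotomic, so that eta quotients are modular units.

\begin{defn}
Let $f$ be a modular unit, and let $\xi\in\Zhat^2$ be a primitive column vector. Choose $g\in GL_2(\Zhat)$ with first column $\xi$, and let $o_f(\xi)\in\QQ$ be the least exponent in the $q$-expansion of $f^g$.
\end{defn}

Two choices of $g$ differ on the right by a matrix $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$, which does not change the least exponent. Thus $o_f$ is well defined, and
\begin{equation}\label{eq: equivariance}
o_{f^g}(\xi)=o_f(g\xi).
\end{equation}
If $f\in\cF_N$, then $o_f(\xi)$ depends only on $\xi\bmod N$, and $N o_f(\xi)$ is the order of $f$ at the corresponding cusp of $X(N)$. In particular $o_f$ determines $f$ up to a constant. The function $j$ has a pole of order $N$ at every cusp. Hence, for non-constant $f$,
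\begin{equation}\label{eq: degree}
\int o_f(\xi)\,d\xi=0,\qquad \frac1{r(f)}=\frac12\int|o_f(\xi)|\,d\xi,
\end{equation}
where $d\xi$ is the invariant probability measure on primitive vectors.

\subsection{Class Invariants}

Let $\tau\in\cH$ be a CM point. Let $\cO$ be the multiplier ring of the lattice $\ZZ\tau+\ZZ$, and let $D$ be the discriminant of $\cO$. Multiplication on this lattice embeds $(\cO\otimes\Zhat)^\times$ in $GL_2(\Zhat)$. We denote the image by $C_\tau=\prod_\ell C_{\tau,\ell}$. It has the following properties.
\begin{enumerate}
\item[(C1)] The group $C_\tau$ contains the scalars.
\item[(C2)] If $\ell$ is inert, then $C_{\tau,\ell}$ is transitive on the primitive vectors of $\ZZ_\ell^2$.
\item[(C3)] If $\ell$ is split, then $C_{\tau,\ell}$ is conjugate under $SL_2(\ZZ_\ell)$ to the diagonal subgroup of $GL_2(\ZZ_\ell)$.
\end{enumerate}
Indeed, in the last two cases $\ZZ_\ell^2$ is free of rank one over $\cO\otimes\ZZ_\ell$, and this ring is the unramified quadratic extension of $\ZZ_\ell$ or $\ZZ_\ell\times\ZZ_\ell$, respectively.

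Let $f$ be a modular unit. By Shimura's reciprocity law \cite[Theorem 6.31]{Shi}, the numbers $f^g(\tau)$ with $g\in C_\tau$ are the conjugates of $f(\tau)$ over $H_\tau$.

\begin{lem}\label{lem: Cartan}
Let $f\in\cF_N$ be a modular unit. For all but finitely many $D$, if $f$ is a class invariant at a CM point $\tau$ of discriminant $D$, then $f$ is fixed by $C_\tau$.
\end{lem}

\begin{proof}
There are finitely many non-zero functions of the form $f^g-f$, and each has finitely many zeros on $X(N)$. Exclude the discriminants of the CM points among these zeros. If $f(\tau)\in H_\tau$ and $g\in C_\tau$, then $f^g-f$ vanishes at $\tau$. For the remaining $D$ it must therefore vanish identically.
\end{proof}

\subsection{Trees}

For a prime $\ell$, let $T_\ell$ be the Bruhat--Tits tree \cite[Chapter II]{Ser}. Its vertices are the homothety classes of lattices in $\QQ_\ell^2$, each vertex has $\ell+1$ neighbors, and its set of ends is $\PP^1(\QQ_\ell)$. Let $o_\ell$ be the class of $\ZZ_\ell^2$. For adjacent vertices $v,w$, let $U(v,w)$ be the set of ends of the rays that start with the edge from $v$ to $w$.

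Let $\cV$ be the set of homothety classes of lattices in $\QQ^2$. An element of $\cV$ is the same as a tuple $v=(v_\ell)$ of vertices with $v_\ell=o_\ell$ for almost all $\ell$. Two elements are \emph{$\ell$-adjacent} if they are adjacent at $\ell$ and agree at all other primes.

Every $v\in\cV$ is the class of $M_{a,b}^{-1}\ZZ^2$, where $M_{a,b}=\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$, for a unique $a\in\QQ_{>0}$ and a unique $b\in\QQ/\ZZ$. We write $v=(a,b)$. If $d$ is the least common denominator of $a$ and $b$, then $dM_{a,b}$ is a primitive integral matrix, so that
\begin{equation}\label{eq: distance}
\dist(o_\ell,v_\ell)=\val_\ell(d^2a).
\end{equation}
The elements $\ell$-adjacent to $(\ell a,\ell b)$ are
\begin{equation}\label{eq: neighbors}
(\ell^2a,\ell^2b)\qquad\text{and}\qquad(a,b+i/\ell),\quad 0\le i<\ell.
\end{equation}
Finally we put $\eta_v(\tau)=\eta(a\tau+b)$, which is well defined up to a root of unity.

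\section{Divisors as Measures}\label{sec: measures}

\subsection{Measures on the Ends of a Tree}

\begin{defn}
For a vertex $v$ of $T_\ell$, let $\nu_v$ be the probability measure on $\PP^1(\QQ_\ell)$ which is invariant under the stabilizer of $v$ in $GL_2(\QQ_\ell)$.
\end{defn}

The stabilizer of a vertex is transitive on each sphere around it. Hence, if $v,w$ are adjacent and $u$ is closer to $v$ than to $w$, then
\begin{equation}\label{eq: masses}
\nu_u(U(v,w))=\frac{1}{(\ell+1)\,\ell^{\dist(u,v)}},\qquad \nu_w(U(v,w))=\frac{\ell}{\ell+1}.
\end{equation}

\begin{lem}\label{lem: local measures}
The measures $\nu_v$ have the following properties.
\begin{enumerate}
\item If $v,w$ are adjacent, then the density $d\nu_w/d\nu_v$ is $\ell$ on $U(v,w)$ and $1/\ell$ elsewhere.
\item We have $\sum_w\nu_w=(\ell+1)\nu_v$, where $w$ runs over the neighbors of $v$.
\item If $v$ is the class of $M^{-1}\ZZ_\ell^2$, then the density $d\nu_v/d\nu_{o_\ell}$ at the line spanned by $\xi$ is $|\det M|_\ell\,\|\xi\|_\ell^2/\|M\xi\|_\ell^2$, where $\|\cdot\|_\ell$ is the maximum norm.
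\item The $\QQ$-span of the $\nu_v$ with $\dist(o_\ell,v)\le n$ contains $\phi\cdot\nu_{o_\ell}$ for every function $\phi:\PP^1(\ZZ/\ell^n\ZZ)\to\QQ$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq: masses}. Each end lies in exactly one of the $\ell+1$ sets $U(v,w)$, so (1) implies (2). In (3), both sides are cocycles in $M$. They are trivial on $GL_2(\ZZ_\ell)$ and on scalar matrices, and by (1) they agree for $M=\diag(\ell,1)$. These matrices generate $GL_2(\QQ_\ell)$.

Part (4) is clear for $n=0$. For $n\ge1$, let $w$ be at distance $n$ from $o_\ell$, and let $v$ be its neighbor at distance $n-1$. By (1), the measure $\nu_w-\nu_v/\ell$ is a non-zero rational multiple of the restriction of $\nu_{o_\ell}$ to $U(v,w)$. These sets $U(v,w)$ are the fibers of $\PP^1(\QQ_\ell)\to\PP^1(\ZZ/\ell^n\ZZ)$.
\end{proof}

\subsection{The Measure of a Modular Unit}

Let $\PP=\prod_\ell\PP^1(\QQ_\ell)$. This is the quotient of the set of primitive vectors of $\Zhat^2$ by the scalars. For $v\in\cV$ put $\nu_v=\bigotimes_\ell\nu_{v_\ell}$, and let $o=(o_\ell)$. For a signed measure $\mu$, we write $\mass(\mu)$ for the measure of the whole space, and $\|\mu\|$ for the total variation.

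\begin{defn}
Let $f$ be a modular unit such that $o_f$ is invariant under the scalars. The \emph{measure of $f$} is the signed measure $\mu_f:=24\,o_f\cdot\nu_o$ on $\PP$.
\end{defn}

For non-constant $f$, the formulas \eqref{eq: degree} become
\begin{equation}\label{eq: reduction factor}
\mass(\mu_f)=0,\qquad r(f)=\frac{48}{\|\mu_f\|}.
\end{equation}

\begin{lem}\label{lem: measure of eta}
If $f=c\prod_v\eta_v^{e_v}$ is an eta quotient, then $o_f$ is invariant under the scalars and $\mu_f=\sum_ve_v\nu_v$.
\end{lem}

\begin{proof}
Let $v=(a,b)$, let $M=M_{a,b}$, and let $\gamma\in SL_2(\ZZ)$ have first column $\xi$. Let $t>0$ generate the fractional ideal spanned by the entries of $M\xi$. Then
\[
M\gamma\in SL_2(\ZZ)\begin{pmatrix}t&*\\0&\det M/t\end{pmatrix}.
\]
So $\eta_v\circ\gamma$ is an automorphy factor times a $q$-series whose least exponent is
\[
\frac{t^2}{24\det M}=\frac1{24}\prod_\ell\frac{|\det M|_\ell}{\|M\xi\|_\ell^2}.
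\]
Up to a constant, the automorphy factor does not depend on $v$. It cancels from $f\circ\gamma$ because $\sum e_v=0$. Now apply Lemma \ref{lem: local measures} (3), and note that the integral primitive vectors are dense.
\end{proof}

\begin{example}\label{exa: norms}
Let $v,w$ be vertices of $T_\ell$. By \eqref{eq: masses} and Lemma \ref{lem: local measures} (1), the norm $\|\nu_w-\nu_v\|$ is $2(\ell-1)/(\ell+1)$ if $\dist(v,w)=1$, and it is $2(\ell-1)/\ell$ if $\dist(v,w)=2$. The total variation is multiplicative on product measures. So for distinct primes $\ell$ and $p$,
\[
r\left(\frac{\eta(\ell\tau)}{\eta(\tau)}\right)=24\,\frac{\ell+1}{\ell-1},\qquad
r\left(\frac{\eta(\ell^2\tau)}{\eta(\tau)}\right)=\frac{24\,\ell}{\ell-1},\qquad
r\left(\frac{\eta(\tau)\eta(\ell p\tau)}{\eta(\ell\tau)\eta(p\tau)}\right)=12\,\frac{(\ell+1)(p+1)}{(\ell-1)(p-1)}.
\]
\end{example}

\begin{defn}
For a finite set $S$ of primes, let $\Lambda_S$ be the $\ZZ$-span of the measures $\bigotimes_{\ell\in S}\nu_{v_\ell}$ on $\prod_{\ell\in S}\PP^1(\QQ_\ell)$. Thus $\Lambda_\emptyset=\ZZ$. We regard the elements of $\Lambda_S$ as measures on $\PP$ by taking the product with $\nu_{o_\ell}$ for all $\ell\notin S$. This changes neither the mass nor the norm.
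\end{defn}

For $\ell\in S$, integrating out the coordinate at $\ell$ defines the \emph{marginal} map $\Lambda_S\to\Lambda_{S\setminus\{\ell\}}$. It preserves the mass and does not increase the norm.

\subsection{Parity}

\begin{defn}
Let $\ell$ be an odd prime, and let $\mu=\sum_ve_v\nu_v\in\Lambda_S$ have mass zero, with $e_v\in\ZZ$. We say that $\mu$ is \emph{even at $\ell$} if $\sum_ve_v\dist(o_\ell,v_\ell)$ is even.
\end{defn}

\begin{lem}
This property depends only on $\mu$, and not on the integers $e_v$.
\end{lem}

\begin{proof}
Write $v=(a_v,b_v)$ and $n_v=\val_\ell(a_v)$. By \eqref{eq: distance} we have $n_v\equiv\dist(o_\ell,v_\ell)\bmod2$. Push $\mu$ forward to $\PP^1(\QQ_\ell)$. By Lemma \ref{lem: local measures} (3), its density at the line spanned by $\binom10$ is $\sum_ve_v\ell^{n_v}$. Since $\ell$ is odd, $\ell^n\equiv1+n(\ell-1)$ modulo $2(\ell-1)\ZZ[1/\ell]$ for all $n\in\ZZ$. Hence
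\[
\sum_ve_v\ell^{n_v}\equiv(\ell-1)\sum_ve_vn_v\pmod{2(\ell-1)\ZZ[1/\ell]},
\]
and the density determines $\sum_ve_vn_v$ modulo $2$.
\end{proof}

Being even at $\ell$ is unaffected by taking the marginal at another prime. It is also unaffected by the action of $SL_2(\ZZ)$, which fixes $o_\ell$.

\section{Integrality of the Exponents}\label{sec: integrality}

By Lemma \ref{lem: local measures} (4), a modular unit fixed by the scalars has a power which is an eta quotient. This is not enough for us, since extracting an $n$-th root multiplies the reduction factor by $n$. We now show that no root is needed.

\subsection{Vertices of Bounded Level}

Let $B_N$ be the finite set of $v\in\cV$ with $\dist(o_\ell,v_\ell)\le\val_\ell(N)$ for all $\ell$. By \eqref{eq: distance}, $(a,b)$ lies in $B_N$ if and only if there is a positive integer $d$ with $da,db\in\ZZ$ and $d^2a\mid N$.

\begin{lem}\label{lem: slices}
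Let $a$ be the first coordinate of an element of $B_N$. There is a positive integer $m$ with the following properties.
\begin{enumerate}
\item We have $(a,b)\in B_N$ if and only if $b\in\frac1m\ZZ/\ZZ$.
\item If $(a,b)\in B_N$ and $\ell\mid m$, then $(\ell a,\ell b)$ and $(\ell^2a,\ell^2b)$ lie in $B_N$.
\end{enumerate}
\end{lem}

\begin{proof}
The set of $d$ with $da\in\ZZ$ and $d^2a\mid N$ is finite, non-empty and closed under least common multiples. Let $m$ be its largest element. This gives (1). For (2), take $d=m/\ell$ in both cases.
\end{proof}

For a non-zero $q$-series $F$, let $F^*$ be $F$ divided by its leading term. For $v=(a,b)$ we have $\eta_v^*=E(e^{2\pi ib}q^a)$, where $E(x)=\prod_{n\ge1}(1-x^n)$. Separating the factors with $\ell\mid n$ from the others shows that $\prod_{\zeta^\ell=1}E(\zeta x)=E(x^\ell)^{\ell+1}/E(x^{\ell^2})$. In other words,
\begin{equation}\label{eq: eta relation}
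\prod_{i=0}^{\ell-1}\eta^*_{(a,b+i/\ell)}=\bigl(\eta^*_{(\ell a,\ell b)}\bigr)^{\ell+1}\big/\,\eta^*_{(\ell^2a,\ell^2b)}.
\end{equation}
By \eqref{eq: neighbors} and Lemma \ref{lem: local measures} (2), the measures satisfy the same relation:
\begin{equation}\label{eq: measure relation}
\sum_{i=0}^{\ell-1}\nu_{(a,b+i/\ell)}=(\ell+1)\nu_{(\ell a,\ell b)}-\nu_{(\ell^2a,\ell^2b)}.
\end{equation}

\subsection{Units Fixed by the Scalars}

\begin{thm}\label{thm: structure}
Let $f\in\cF_N$ be a modular unit fixed by the scalars. Then $f=c\prod_{v\in B_N}\eta_v^{n_v}$ with $n_v\in\ZZ$ and $\sum n_v=0$.

Suppose moreover that $p$ is a prime and that $f$ is fixed by $\diag(1,u)$ for all $u\in\ZZ_p^\times$. Then we can arrange that $b$ has denominator prime to $p$ whenever $n_{(a,b)}\ne0$.
\end{thm}

\begin{proof}
By \eqref{eq: equivariance}, $o_f$ is a rational-valued function on $\PP^1(\ZZ/N\ZZ)$. Lemma \ref{lem: local measures} (4) gives $\mu_f=\sum_{v\in B_N}e_v\nu_v$ with $e_v\in\QQ$, and $\sum e_v=0$. Let $k$ be a common denominator of the $e_v$. By Lemma \ref{lem: measure of eta}, $f^k$ is a constant multiple of $\prod\eta_v^{ke_v}$. Hence $f^*=\prod(\eta_v^*)^{e_v}$, where rational powers are defined by the binomial series.

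The series $(f^*)^k$ has algebraic integer coefficients. The coefficients of $f^*$ have bounded denominators, because $f\eta^{24n}$ is a cusp form with cyclotomic coefficients for large $n$, see \cite[Theorem 3.52]{Shi}. At each finite place, the Gauss norm is multiplicative on series with bounded coefficients. It follows that $f^*$ has algebraic integer coefficients.

Call a vector $e\in\QQ^{B_N}$ \emph{admissible} if $F_e:=\prod(\eta_v^*)^{e_v}$ has algebraic integer coefficients. We use two operations on admissible vectors. The first is to subtract a vector in $\ZZ^{B_N}$, which preserves admissibility. The second is to add a rational multiple of a relation \eqref{eq: eta relation} supported in $B_N$. By \eqref{eq: measure relation}, this changes neither $F_e$ nor $\sum e_v\nu_v$. We claim that these operations reduce every admissible vector to zero.

Let $e\neq0$ be admissible, let $a$ be the least first coordinate in its support, and let $m$ be as in Lemma \ref{lem: slices}. The coefficient of $q^a$ in $F_e$ is
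\begin{equation}\label{eq: first coefficient}
-\sum_{b\in\frac1m\ZZ/\ZZ}e_{(a,b)}\,e^{2\pi ib}.
\end{equation}
It is an algebraic integer of $\QQ(\zeta_m)$, so it lies in $\ZZ[\zeta_m]$. After subtracting integers from the $e_{(a,b)}$, we may assume that it is zero. The kernel of $\QQ[\frac1m\ZZ/\ZZ]\to\QQ(\zeta_m)$ is spanned by the cosets of the subgroups of prime order: these span an ideal, and the characters which kill this ideal are exactly the faithful ones. So by the second operation and Lemma \ref{lem: slices} (2), we can make all the $e_{(a,b)}$ zero, while changing only entries whose first coordinate is larger than $a$. Since $B_N$ is finite, the claim follows.

Adding up the integral vectors that were subtracted gives $n\in\ZZ^{B_N}$ with $\mu_f=\sum n_v\nu_v$. Then $\sum n_v=0$, and $f$ has the same measure as $\prod\eta_v^{n_v}$. This proves the first assertion.

Under the additional hypothesis, the coefficients of $f^*$ lie in a cyclotomic field of conductor prime to $p$. The number \eqref{eq: first coefficient} then lies in $\ZZ[\zeta_{m'}]$, where $m'$ is the part of $m$ prime to $p$. So we only need to subtract integers at those $b$ with $m'b\in\ZZ$. After this the coefficients of $F_e$ still lie in a cyclotomic field of conductor prime to $p$, and the same reasoning applies at each later step.
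\end{proof}

\begin{cor}\label{cor: class invariants are eta quotients}
A modular unit which is a class invariant for infinitely many discriminants is an eta quotient.
\end{cor}

\begin{proof}
It is fixed by the scalars, by Lemma \ref{lem: Cartan} and (C1).
\end{proof}

\section{Lower Bounds for the Total Variation}\label{sec: bounds}

By \eqref{eq: reduction factor}, we now have to find the shortest non-zero elements of mass zero in $\Lambda_S$.

\subsection{A Single Tree}

Let $W$ be a real normed space. For a $W$-valued measure $\mu$ on $\PP^1(\QQ_\ell)$, the norm $\|\mu\|$ is the supremum of $\sum_i\|\mu(U_i)\|$ over finite families of disjoint compact open sets $U_i$. As in Example \ref{exa: norms}, for adjacent vertices $v,w$ and $\beta\in W$ we have
\begin{equation}\label{eq: edge}
\|\beta\,(\nu_w-\nu_v)\|=2\,\frac{\ell-1}{\ell+1}\,\|\beta\|.
\end{equation}
Put $\kappa_2=3/4$, and put $\kappa_\ell=2(\ell-1)/\ell$ for odd $\ell$. In both cases $\kappa_\ell>2(\ell-1)/(\ell+1)$.

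\begin{prop}\label{prop: one tree}
Let $A\subseteq W$ be an additive subgroup whose non-zero elements have norm at least $1$. Let $\mu=\sum_u\alpha_u\nu_u$ be a finite sum over vertices of $T_\ell$, with $\alpha_u\in A$. If $\|\mu\|<\kappa_\ell$, then
\[
\mu=\alpha\,\nu_v+\beta\,(\nu_w-\nu_v)
\]
for some adjacent vertices $v,w$ and some $\beta\in A$, where $\alpha=\mu(\PP^1(\QQ_\ell))$.
\end{prop}

\begin{proof}
Among the expressions of $\mu$ with coefficients in $A$, choose one whose support has the least possible diameter $n$. If $n\le1$ we are done. We assume that $n\ge2$ and show that $\|\mu\|\ge\kappa_\ell$.

Let $w,w'$ be distinct neighbors of a vertex $v$. Suppose that, as seen from $v$, no vertex of the support lies strictly beyond $w$ or $w'$. By \eqref{eq: masses}, every vertex of the support other than $w,w'$ gives the same mass to $U(v,w)$ and to $U(v,w')$. Since $\frac{\ell}{\ell+1}-\frac1{\ell(\ell+1)}=\frac{\ell-1}\ell$, we obtain
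\begin{equation}\label{eq: siblings}
\mu(U(v,w))-\mu(U(v,w'))=\frac{\ell-1}{\ell}\,(\alpha_w-\alpha_{w'}).
\end{equation}
If $\alpha_w\ne\alpha_{w'}$, call $\{w,w'\}$ an \emph{unequal pair}. The two sets in \eqref{eq: siblings} then contribute at least $(\ell-1)/\ell$ to $\|\mu\|$. It is therefore enough to find two unequal pairs whose four sets are disjoint.

Suppose that $n=2$. Then the support is contained in the set formed by a vertex $v$ and its $\ell+1$ neighbors. No $\ell$ of these neighbors have the same coefficient. Otherwise we could remove them by Lemma \ref{lem: local measures} (2), and the diameter would be at most $1$.

If $\ell\ge3$, choose an unequal pair $\{w,w'\}$ of neighbors of $v$. If the other $\ell-1$ neighbors contain an unequal pair, we are done. If not, they have a common coefficient, which differs from both $\alpha_w$ and $\alpha_{w'}$. We then pair $w$ and $w'$ with two of them.

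If $\ell=2$, the three neighbors have distinct coefficients. Let $U_1,U_2,U_3$ be the corresponding sets. By \eqref{eq: siblings},
\[
2\sum_i\|\mu(U_i)\|\ge\sum_{i<k}\|\mu(U_i)-\mu(U_k)\|\ge\frac32,
\]
so that $\|\mu\|\ge3/4$.

Now suppose that $n\ge3$. The support lies in the ball of radius $n/2$ around the midpoint $x$ of a longest path between two of its vertices. Call a vertex $v$ at distance $n/2-1$ from $x$ a \emph{parent}, and call its $\ell$ neighbors at distance $n/2$ its \emph{children}. Suppose that all children of a parent $v$ have the same coefficient. By Lemma \ref{lem: local measures} (2), we can make this coefficient zero by changing the coefficients of $v$ and of its remaining neighbor. Both of these are at distance less than $n/2$ from $x$. Do this for all such parents.

The support still lies in the ball, and by minimality it still has diameter $n$. So it contains two children at distance $n$ from each other. They have different parents, because $n\ge3$. Each of these two parents has an unequal pair among its children. The four sets are disjoint, because they lie beyond four distinct vertices at the same distance from $x$.
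\end{proof}

We shall apply the proposition to $\mu\in\Lambda_S$ and a prime $\ell\in S$, taking for $W$ the space of signed measures on the product over $S\setminus\{\ell\}$, and $A=\Lambda_{S\setminus\{\ell\}}$. All densities are locally constant, so the two meanings of $\|\mu\|$ agree. The element $\alpha$ is then the marginal of $\mu$.

\subsection{Products of Trees}

\begin{lem}\label{lem: odd}
If $2\notin S$, then every non-zero $\mu\in\Lambda_S$ satisfies $\|\mu\|\ge1$.
\end{lem}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being clear. Let $\ell\in S$, and suppose that $\|\mu\|<1$. The marginal of $\mu$ has norm less than $1$, so it is zero by induction. The induction hypothesis also allows us to apply Proposition \ref{prop: one tree}, which gives $\mu=\beta(\nu_w-\nu_v)$. Since $\ell\ge3$, \eqref{eq: edge} gives $\|\beta\|\le\|\mu\|<1$. Hence $\beta=0$.
\end{proof}

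Thus Proposition \ref{prop: one tree} always applies at the least prime of $S$.

\begin{thm}\label{thm: shortest}
Let $\mu\in\Lambda_S$ be non-zero and of mass zero. For $\ell\in S$ put
\[
\lambda_\ell=\begin{cases}2(\ell-1)/\ell&\text{if $\ell$ is odd and $\mu$ is even at $\ell$,}\\[2pt]
2(\ell-1)/(\ell+1)&\text{otherwise.}\end{cases}
\]
Then $\|\mu\|\ge\min_{\ell\in S}\lambda_\ell$.
\end{thm}

\begin{proof}
The set $S$ is non-empty. Let $\ell$ be its least element, and use induction on $|S|$. If the marginal of $\mu$ at $\ell$ is non-zero, we apply the induction hypothesis to it. So assume that it is zero. If $\|\mu\|\ge\kappa_\ell$ we are done, since $\kappa_\ell\ge\lambda_\ell$. Otherwise Proposition \ref{prop: one tree} gives $\mu=\beta(\nu_w-\nu_v)$ with $0\ne\beta\in\Lambda_{S\setminus\{\ell\}}$. By \eqref{eq: edge} and Lemma \ref{lem: odd}, $\|\mu\|\ge2(\ell-1)/(\ell+1)$.

It remains to treat the case where $\ell$ is odd and $\mu$ is even at $\ell$. The distances from $o_\ell$ to $v$ and to $w$ differ by one, so $\mass(\beta)$ is even. If it is non-zero, then $\|\beta\|\ge2$. If it is zero, then $\|\beta\|\ge4/3$ by induction, because all primes in $S\setminus\{\ell\}$ are at least $5$. As $\ell\ge3$, we conclude that
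\[
\|\mu\|\ge\frac43\cdot2\,\frac{\ell-1}{\ell+1}\ge2\,\frac{\ell-1}{\ell}.\qedhere
\]
\end{proof}

\subsection{The Extremal Measures}

\begin{prop}\label{prop: odd extremal}
Suppose that $2\notin S$, and let $\mu\in\Lambda_S$ satisfy $0<\|\mu\|<7/6$. Then either $\mu=\pm\nu_v$ for some $v\in\cV$, or $\mu=\nu_w-\nu_v$ for some $3$-adjacent $v,w\in\cV$. In particular $\|\mu\|=1$.
\end{prop}

\begin{proof}
The mass of $\mu$ is $0$ or $\pm1$. We first show, by induction on $|S|$, that $\mass(\mu)=1$ implies $\mu=\nu_v$. This is clear if $S=\emptyset$. Otherwise let $\ell$ be the least element of $S$. Since $\kappa_\ell\ge4/3$, Proposition \ref{prop: one tree} gives $\mu=\alpha\nu_v+\beta(\nu_w-\nu_v)$, where $v,w$ are adjacent in $T_\ell$. By induction, the marginal $\alpha$ is one of the probability measures $\nu_u$.

Exchanging $v$ and $w$ replaces $\beta$ by $\alpha-\beta$, so we may assume that $\mass(\beta)\le0$. Suppose that $\beta\ne0$. Then the negative part of $\beta$ has mass at least $2/3$. This is clear if $\mass(\beta)\le-1$, and if $\mass(\beta)=0$ it holds because $\|\beta\|\ge4/3$ by Theorem \ref{thm: shortest}. Now
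\[
\mu(U(v,w))=\frac{\alpha+(\ell-1)\beta}{\ell+1}.
\]
Hence the negative part of $\mu$ has mass at least
\[
\frac{\frac23(\ell-1)-1}{\ell+1}\ge\frac1{12}.
\]
This gives $\|\mu\|\ge1+2/12$, a contradiction. So $\beta=0$, as required. The case of mass $-1$ follows by changing the sign.

Now suppose that $\mass(\mu)=0$. By Theorem \ref{thm: shortest}, we have $3\in S$, and the marginal of $\mu$ at $3$ is zero. So $\mu=\beta(\nu_w-\nu_v)$ with $v,w$ adjacent in $T_3$, and $\|\beta\|=\|\mu\|<4/3$. Theorem \ref{thm: shortest} shows that $\mass(\beta)\ne0$. By the first part, $\beta=\pm\nu_u$.
\end{proof}

\begin{thm}\label{thm: eta}
Let $f$ be a non-constant eta quotient with $r(f)>64$. Then $r(f)=72$, and $f$ is one of the functions in Theorem \ref{thm: intro eta}.
\end{thm}

\begin{proof}
By Lemma \ref{lem: measure of eta} and \eqref{eq: reduction factor}, $\mu_f$ lies in some $\Lambda_S$, has mass zero, and satisfies $0<\|\mu_f\|<3/4$. By Lemma \ref{lem: odd}, we have $2\in S$, and the marginal at $2$ is zero. Proposition \ref{prop: one tree} gives $\mu_f=\beta(\nu_w-\nu_v)$ with $v,w$ adjacent in $T_2$. Here $\|\beta\|=\frac32\|\mu_f\|<9/8$, so Proposition \ref{prop: odd extremal} applies to $\beta$. Thus $\|\mu_f\|=2/3$, and $r(f)=72$.

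Moreover, $\mu_f$ is either the difference of the measures of two $2$-adjacent elements of $\cV$, or the alternating sum over the corners of a square whose sides are edges at $2$ and at $3$. The group $GL_2^+(\QQ)$ is transitive on $\cV$, and the stabilizer of $o$ is transitive on $\PP^1(\ZZ/6\ZZ)$. So all configurations of each of the two kinds are equivalent under $GL_2^+(\QQ)$. Finally, for $M\in GL_2^+(\QQ)$, the function $\eta_v\circ M$ is a constant multiple of $\eta_{M^{-1}v}$ times an automorphy factor independent of $v$. Hence $f$ has the same measure as $g\circ M$ for one of the two functions $g$ and a suitable $M$.
\end{proof}

\section{Class Invariants}\label{sec: class invariants}

\subsection{A Sign Computation}

The next lemma shows how invariance under $C_\tau$ forces the measure to be even.

\begin{lem}\label{lem: sign}
Let $\ell$ be an odd prime, and let $u\in\ZZ_\ell^\times$ be a non-square. Let $z\in SL_2(\Zhat)$ be $\diag(u^{-1},u)$ at $\ell$ and the identity elsewhere. Let $f=c_0\prod_i\eta(a_i\tau+b_i)^{e_i}$ be an eta quotient with $(u-u^{-1})b_i\in\ell\ZZ_\ell$ for all $i$. Then $f^z=f$ if $\mu_f$ is even at $\ell$, and $f^z=-f$ otherwise.
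\end{lem}

\begin{proof}
We use the following case of the transformation law of $\eta$, see \cite[Chapter 4]{Kno}. If $\gamma=\left(\begin{smallmatrix}s&t\\c&d\end{smallmatrix}\right)\in SL_2(\ZZ)$ has $c,d>0$, $c\equiv t\equiv0\bmod24$ and $d\equiv1\bmod8$, then
\begin{equation}\label{eq: multiplier}
\eta(\gamma\tau)=\left(\frac cd\right)(c\tau+d)^{1/2}\,\eta(\tau).
\end{equation}
Let $L$ be a sufficiently divisible positive integer. Choose $\gamma\in SL_2(\ZZ)$ congruent to $z$ modulo $L$, with $c>0$ and with $d$ positive and large compared to $c$. Then $f^z=f\circ\gamma$. With $M_i=M_{a_i,b_i}$, put
\[
\gamma_i:=M_i\gamma M_i^{-1}=\begin{pmatrix}s+b_ic/a_i&a_it+b_i(d-s)-b_i^2c/a_i\\ c/a_i&d-b_ic/a_i\end{pmatrix},
\]
and let $(c_i,d_i)$ be the bottom row of $\gamma_i$. The integers $c$ and $t$ are divisible by $L$, and $d-s$ is divisible by the part of $L$ prime to $\ell$. By hypothesis $b_i(d-s)\in\ell\ZZ_\ell$. So $\gamma_i$ is integral and satisfies the conditions for \eqref{eq: multiplier}.

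We have $c_iM_i\tau+d_i=c\tau+d$. Also $d_i\equiv d$ modulo $8$ and modulo every prime dividing $c_i$. By quadratic reciprocity,
\[
\left(\frac{c_i}{d_i}\right)=\left(\frac{c_i}{d}\right)=\left(\frac cd\right)\prod_p\left(\frac pd\right)^{\val_p(a_i)}.
\]
For a prime $p\mid L$, the symbol $\left(\frac pd\right)$ is $-1$ if $p=\ell$ and $1$ otherwise. Since $\sum e_i=0$, we get
\[
f\circ\gamma=(-1)^{\sum_ie_i\val_\ell(a_i)}f.
\]
The result follows from \eqref{eq: distance}.
\end{proof}

\begin{cor}\label{cor: even}
Let $f$ be a modular unit fixed by the scalars.
\begin{enumerate}
\item The measure $\mu_f$ is even at $3$.
\item If $\ell$ is odd and $f$ is fixed by an $SL_2(\ZZ_\ell)$-conjugate of the diagonal subgroup of $GL_2(\ZZ_\ell)$, then $\mu_f$ is even at $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm: structure}, $f$ is an eta quotient. For (1), apply Lemma \ref{lem: sign} with $\ell=3$ and $u=-1$. Then $z$ is a scalar and $u-u^{-1}=0$.

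For (2), we may replace $f$ by $f\circ\gamma$ for a suitable $\gamma\in SL_2(\ZZ)$, and so assume that $f$ is fixed by the diagonal subgroup itself. By the second part of Theorem \ref{thm: structure}, we can write $f$ with all $b_i\in\ZZ_\ell$. Adding integers to the $b_i$ only changes the constant, so we may assume that $b_i\in\ell\ZZ_\ell$. Now apply Lemma \ref{lem: sign} with any non-square $u$.
\end{proof}

\subsection{The Optimal Reduction Factor}

\begin{thm}\label{thm: main}
The bounds of Theorem \ref{thm: intro main} hold, and the functions in Table \ref{tab: optimal} attain them.
\end{thm}

\begin{proof}
Let $f$ be a class invariant at a point $\tau$ of discriminant $D$. By Lemma \ref{lem: Cartan}, we may assume that $f$ is fixed by $C_\tau$. By (C1) and Theorem \ref{thm: structure}, $\mu_f$ lies in $\Lambda_{S'}$, where $S'$ is the set of primes dividing $N$. If $\ell$ is inert, then (C2) and \eqref{eq: equivariance} show that $o_f$ does not depend on the coordinate at $\ell$. So $\mu_f$ is the product of $\nu_{o_\ell}$ and its marginal at $\ell$. Therefore
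\[
\mu_f\in\Lambda_S,\qquad S=\{\ell\mid N:\ \ell\text{ is not inert}\}.
\]
The measure $\mu_f$ is non-zero and has mass zero. By Theorem \ref{thm: shortest} and \eqref{eq: reduction factor},
\[
r(f)\le\frac{48}{\min_{\ell\in S}\lambda_\ell}.
\]

We always have $\lambda_\ell\ge2/3$, which gives (1).

If $D\equiv5\bmod8$, then $2\notin S$. We have $\lambda_3=4/3$ by Corollary \ref{cor: even} (1), and $\lambda_\ell\ge4/3$ for $\ell\ge5$. This gives (2).

In case (3), every $\ell\in S$ is split, so $\ell\ge p$. By (C3) and Corollary \ref{cor: even} (2), $\lambda_\ell=2(\ell-1)/\ell\ge2(p-1)/p$. This gives (3).

It remains to check that the bounds are attained. The reduction factors in Table \ref{tab: optimal} follow from Example \ref{exa: norms}. Weber's functions are class invariants for $D\equiv1\bmod8$ with $3\nmid D$, after multiplication by a $48$-th root of unity \cite{YZ}, \cite{Gee}. There are finitely many such functions, so one of them works for infinitely many $D$.

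By Newman's criterion \cite{New}, a product $\prod_{d\mid M}\eta(d\tau)^{e_d}$ with $\sum e_d=0$ is a function on $X_0(M)$ provided that $\sum de_d\equiv\sum(M/d)e_d\equiv0\bmod24$ and $\prod d^{e_d}$ is a square. So $\eta(27\tau)/\eta(3\tau)$ is a function on $X_0(81)$, and $\eta(p^2\tau)/\eta(\tau)$ is a function on $X_0(p^2)$ for $p\ge5$. These functions have rational Fourier coefficients, so they are defined over $\QQ$. If $p$ is split, then $X_0(p^n)$ has Heegner points of discriminant $D$, and they are rational over the ring class field \cite{Gro}. So each of these functions is a class invariant for every $D$ for which the relevant prime is split. This shows that (3) is attained. Taking $p=3$ and $D\equiv13\bmod24$ shows that (2) is attained.
\end{proof}

\section{Applications}\label{sec: applications}

\subsection{Discriminants for which units are not the best choice}

Suppose that $2$ and $3$ are inert, that is, $D\equiv5\bmod24$. By Theorem \ref{thm: intro main} (3), a modular unit which is a class invariant for infinitely many such $D$ prime to its level has reduction factor at most $30$. If $5$ is inert as well, the bound is $28$, and it tends to $24$ as more primes are required to be inert.

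On the other hand, the Atkin function $A_{71}$ used in \cite{ESut} generates the function field of $X_0^+(71)$ over $\QQ$. It has degree $2$ on $X_0(71)$, so $r(A_{71})=36$, and it is a class invariant whenever $71$ is split. For these discriminants, therefore, no enlargement of the known families of eta quotients or Siegel functions to higher levels prime to $D$ can match it.

\subsection{Degrees of rational units on \texorpdfstring{$X_0(N)$}{X0(N)}}

Let $\psi(N)=[SL_2(\ZZ):\Gamma_0(N)]$.

\begin{cor}
Let $N>1$ be odd, with least prime factor $p$. Let $f\in\QQ(X_0(N))$ be a non-constant function whose divisor is supported on the cusps. Then
\[
\deg f\ge\frac{p-1}{24p}\,\psi(N).
\]
If $p\ge5$ and $p^2\mid N$, then equality holds for $f=\eta(p^2\tau)/\eta(\tau)$.
\end{cor}

\begin{proof}
The function $f$ is fixed by all diagonal matrices in $GL_2(\Zhat)$. By Theorem \ref{thm: structure} and Corollary \ref{cor: even} (2), $\mu_f$ lies in $\Lambda_S$ for the set $S$ of primes dividing $N$, and it is even at each of them. Apply Theorem \ref{thm: shortest}, and use that $\deg f=\psi(N)/r(f)$.
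\end{proof}

\subsection{Holomorphic eta quotients of weight \texorpdfstring{$1/2$}{1/2}}

Proposition \ref{prop: odd extremal} contains the case of odd level in Mersmann's classification \cite{Mer}, \cite{Bha}.

\begin{cor}[Mersmann]\label{cor: Mersmann}
Let $N$ be odd, and let $F=\prod_{d\mid N}\eta(d\tau)^{e_d}$ with $e_d\in\ZZ$ and $\sum e_d=1$. If $F$ is holomorphic at the cusps, then $F=\eta(d\tau)$ for some $d\mid N$.
\end{cor}

\begin{proof}
The computation in Lemma \ref{lem: measure of eta} shows that $\mu=\sum e_d\nu_{(d,0)}$ is a positive measure. It has mass $1$, so $\|\mu\|=1$. By Proposition \ref{prop: odd extremal}, $\mu=\nu_v$ for some $v=(a,b)$. The eta quotient $F/\eta_v$ has measure zero, so $F^*=\eta_v^*$. Let $d$ be the least divisor with $e_d\ne0$. Comparing the first non-constant terms gives $a=d$ and $e^{2\pi ib}=e_d$. Since $\mu$ comes from $\Lambda_S$ with $2\notin S$, we have $v_2=o_2$, so $b$ has odd denominator. As $e^{2\pi ib}$ is rational, $b=0$.
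\end{proof}

\end{document}
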